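# EXACT LIMITS ON THE SURVIVAL PROBABILITY OF LARGE RAPIDITY GAPS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We find the exact range of the spectator survival probability of a large rapidity gap (LRG) over all multichannel eikonal models with a given elastic amplitude, dissociation cross section and dispersion of the hard couplings. For factorized couplings we also prove that, for any number of channels, the energy dependence in exclusive production lies between those of the eikonal and the quasi-eikonal.

---

**1.** A hard process with an LRG is seen only if the spectator partons have no inelastic interaction. Levin, Martin and Ryskin [1] discussed two estimates of the probability $\langle S^2\rangle$ of this. The first is $(1-2\sigma^D/\sigma_{tot})^2$ [2], where $\sigma^D$ is the sum of the elastic and dissociation cross sections. (Eq. (4) of [1] is printed with an extra factor 2. We use the form which vanishes at the Pumplin bound.) The second is the one-channel eikonal with a Gaussian opacity [3], which also gives the energy dependence. They concluded that in hadron collisions only model calculations are available.

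Later work added diffractive eigenstates [4] to the eikonal [5–7]; see [8] for a review. The result depends on properties of these states which the data do not fix. For example, four two-channel fits give values from 0.011 to 0.032 for exclusive Higgs production at 7 TeV [9]. The work closest to ours is that of Frankfurt, Strikman, Treleani and Weiss [10]. They related the dispersion of the gluon density to a HERA observable and estimated its effect on the mean-field result [11], to first order and in a particular model.

Each of these works chooses a model and evaluates $\langle S^2\rangle$ in it. Here we extremize over the models, in the spirit of the MacDowell–Martin bound [12]. Parts 3–5 give optimal limits for any number of channels and any shapes of the opacities. Parts 6 and 7 treat factorized couplings, for which we bound both the value and the energy dependence. The tools are classical moment inequalities [13]. To our knowledge the resulting limits are new.

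**2.** Let $\alpha=(i,k)$ label the pairs of diffractive eigenstates of the two protons. Their number may be finite or infinite, and a bar denotes the average over them. At impact parameter $b$ a pair passes without absorption with amplitude $S_\alpha=e^{-\Omega_\alpha(b)/2}\in[0,1]$. Define

$$m(b)=\overline S=1-\Gamma(b),\qquad v(b)=\overline{S^2}-m^2 .$$

Then [4]

$$\sigma_{tot}=2\int d^2b\,\Gamma,\qquad \sigma_{el}=\int d^2b\,\Gamma^2,\qquad \sigma^D-\sigma_{el}=\int d^2b\,v. \tag{1}$$

The inequality $S^2\le S$ gives the Pumplin bound [14], $v\le m\Gamma$.

The hard process has a profile $w(b)$ with $\int d^2b\,w=1$, and relative couplings $h_\alpha(b)\ge0$ with $\overline h=1$. If the final proton states are summed over, as in [1], $h$ multiplies the cross section. In exclusive production it multiplies the amplitude. The two survival probabilities are [6, 7]

$$\langle S^2\rangle_{inc}=\int d^2b\;w\,\overline{hS^2},\qquad \langle S^2\rangle_{exc}=\int d^2b\;w\,\big(\overline{hS}\big)^2. \tag{2}$$

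With one channel both reduce to $\int d^2b\,w\,m^2$.

By a *model* we mean any set of probabilities and functions $S_\alpha(b)$, $h_\alpha(b)$ which has the given $\Gamma(b)$ and $w(b)$ and satisfies

$$\int d^2b\,v\le\sigma_d,\qquad \overline{h^2}\le1+\omega. \tag{3}$$

Here $\sigma_d>0$ is the measured dissociation cross section, or an upper limit on it. The parameter $\omega>0$ may depend on $b$.

If $h_{ik}=g_ig_k$, where $g_i$ is the relative gluon density of state $i$, then $1+\omega=(1+\omega_g)^2$. The dispersion $\omega_g$ is the ratio of dissociative to elastic vector meson production at $t=0$ [10].

**3.** First fix $b$, $m$ and $v$. The case $v=0$ is trivial, so let $v>0$ and put

$$\delta=\sqrt{\omega v},\qquad y=m-v/\Gamma\ge0,\qquad x_+=\max(x,0).$$

*The minimum $F_-$ and the maximum $F_+$ of $(\overline{hS})^2$ are*

$$F_-=(m-\delta)_+^2,\qquad F_+=[\min(1,m+\delta)]^2. \tag{4}$$

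*Those of $\overline{hS^2}$ are*

$$F_-=\begin{cases}(m-\delta)_+^2,& v\le\omega\Gamma^2,\\ m^2+v-(1+y)\delta,& v\ge\omega\Gamma^2,\end{cases}\qquad F_+=\min\big[1,\;m^2+v+(1+y)\delta\big]. \tag{5}$$

We first show that these are bounds. Since $\overline{hS}-m=\overline{(h-1)(S-m)}$, the Schwarz inequality gives $|\overline{hS}-m|\le\delta$, and (4) follows. The same inequality with weight $h$ gives

$$\overline{hS^2}\ge(\overline{hS})^2\ge(m-\delta)_+^2. \tag{6}$$

For the rest of (5) we need the dispersion of $S^2$. Let $\mathcal D$ be the distribution in which $S=y$ with probability $\Gamma^2/(\Gamma^2+v)$ and $S=1$ otherwise. It has mean $m$ and variance $v$. The polynomial

$$(S-y)^2(S-1)(S+1+2y)$$

is non-positive on $[0,1]$ and vanishes on the support of $\mathcal D$. It differs from $S^4$ by a quadratic, whose average is fixed by $m$ and $v$. Hence $\mathcal D$ maximizes $\overline{S^4}$.

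On $\mathcal D$ we have $S^2=(1+y)S-y$. The variance of $S^2$ is therefore at most $(1+y)^2v$ in every model. Schwarz now gives $|\overline{hS^2}-m^2-v|\le(1+y)\delta$, which completes the bounds.

To attain them, take $\mathcal D$ with $h=1\pm\sqrt{\omega/v}\,(S-m)$.

- With the upper sign, $h\ge0$ if $\delta\le\Gamma$, and both $F_+$ are attained. If $\delta>\Gamma$, lower $\omega$ until $\delta=\Gamma$. Then $h$ is supported on $S=1$ and both averages equal 1.
- With the lower sign, $h\ge0$ if $v\ge\omega\Gamma^2$, and both $F_-$ are attained.

For $v\le\omega\Gamma^2$ and $\delta\le m$, take instead

$$(h,S)=\begin{cases}(1+\omega,\;m-\delta)&\text{with probability }1/(1+\omega),\\ (0,\;m+\delta/\omega)&\text{with probability }\omega/(1+\omega).\end{cases} \tag{7}$$

This has the required moments, has $S\le1$ because $\delta/\omega\le\Gamma$, and gives equality in (6). If $\delta>m$, use (7) with $\omega$ lowered to $m^2/v$. Both averages then vanish, and $m+v/m\le1$ by the Pumplin bound. This proves (4) and (5).

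**4.** The function $v(b)$ is not measured directly, so we extremize over it as well. *For either kind of process, the best limits valid for all models are*

$$\begin{aligned}\inf\langle S^2\rangle&=\max_{\lambda\ge0}\Big\{\int d^2b\min_{0\le v\le m\Gamma}\big[wF_-+\lambda v\big]-\lambda\sigma_d\Big\},\\ \sup\langle S^2\rangle&=\min_{\lambda\ge0}\Big\{\int d^2b\max_{0\le v\le m\Gamma}\big[wF_+-\lambda v\big]+\lambda\sigma_d\Big\}.\end{aligned} \tag{8}$$

By (3)–(5), each expression in braces is a bound for every $\lambda\ge0$. To see that it is optimal, note first that the extremal distributions of part 3 can be realized at all $b$ at once. Take $i,k$ uniform on $[0,1]$, so that $i+k$ (mod 1) is uniform too. At each $b$, divide the range of this variable in the required proportions.

The infimum is thus $V(\sigma_d)$, where $V(\sigma)$ is the infimum of $\int wF_-$ subject to $\int v\le\sigma$. By Lyapunov's theorem, the range of a finite non-atomic vector measure is convex. We can therefore obtain any convex combination of the pairs $(\int v,\int wF_-)$ of two functions $v_1,v_2$, by using $v_1$ on a suitable set of $b$ and $v_2$ outside it.

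It follows that $V$ is convex and non-increasing, and has a supporting line of slope $-\lambda\le0$ at $\sigma_d$. For this $\lambda$ and every $v(b)$,

$$\int d^2b\,[wF_-+\lambda v]-\lambda\sigma_d\ge V(\sigma_d).$$

Choosing $v(b)$ to minimize the integrand gives the first line of (8). The second follows on replacing $F_-$ by $-F_+$.

The lower limit has a simple explicit form. The minimum of $w(m-\delta)_+^2+\lambda\delta^2/\omega$ lies at

$$\delta_\lambda=\frac{\omega w\,m}{\lambda+\omega w}.$$

Using (6), we find that *for both kinds of process and every $\lambda>0$*

$$\boxed{\;\langle S^2\rangle\ \ge\ \int d^2b\;\frac{\lambda\,w\,(1-\Gamma)^2}{\lambda+\omega w}\;-\;\lambda\,\sigma_d\;} \tag{9}$$

*If $\lambda$ is chosen so that $\int d^2b\,\delta_\lambda^2/\omega=\sigma_d$, and if*

$$m\,w\le\Gamma\,(\lambda+\omega w)\quad\text{for all } b, \tag{10}$$

*then (9) is the exact minimum.*

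Indeed, (10) says that $\delta_\lambda/\omega\le\Gamma$, so (7) with $\delta=\delta_\lambda$ is a model, and it gives equality. For constant $\omega$ it is an ordinary two-channel eikonal with $h_{ik}=g_ig_k$. Each proton has $g=\sqrt{1+\omega}$ with probability $1/\sqrt{1+\omega}$, and $g=0$ otherwise. Under (10), no number of further channels can give a smaller result.

Only (6) was used to derive (9). The inequality therefore also holds for complex $S_\alpha$, with $|1-\Gamma|^2$ in the numerator and moduli squared in (2) and in $v$. It does not depend on the unitarization scheme.

The upper limit simplifies for *ordered* models, in which a more opaque state never has a smaller hard coupling. This is the expected situation for small-$x$ gluons [6, 10]. Chebyshev's sum inequality gives $\overline{hS}\le m$ and $\overline{hS^2}\le m^2+v$, with equality for $h=1$. Hence, for $w$ decreasing with $b$,

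$$\langle S^2\rangle_{exc}\le\int d^2b\,w\,m^2,\qquad \langle S^2\rangle_{inc}\le\int d^2b\,w\,m^2+\int_{b<b_0}d^2b\,w\,m\Gamma. \tag{11}$$

Here $b_0$ is fixed by $\int_{b<b_0}d^2b\,m\Gamma=\sigma_d$, with $b_0=\infty$ if there is no solution. The second bound follows by placing all the allowed variance where $w$ is largest. Both bounds are attained. Model (7) is itself ordered, so under (10) the inequalities (9) and (11) give the exact range for ordered models.

**5.** One may prefer not to assume a limit on the dispersion of $h$ at each $b$. Double parton scattering supplies an integrated limit. If its effective cross section is attributed entirely to these fluctuations, then $1/\sigma_{eff}=\int d^2b\,w^2\,\overline{h^2}$ for an inclusive process.

We therefore replace the second condition in (3) by

$$\int d^2b\,w^2\,\omega(b)\le\kappa\equiv\frac1{\sigma_{eff}}-\int d^2b\,w^2,$$

where $\omega(b)$ is now the unknown variance of $h$. *If $\theta\ge0$ solves the first equation below, the inequality beside it holds:*

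$$\int d^2b\,w\,(m-\theta)_+=\sqrt{\kappa\sigma_d},\qquad \langle S^2\rangle\ge\int d^2b\,w\,[\min(m,\theta)]^2. \tag{12}$$

*It is attained if $w\le\rho\,\Gamma$ for all $b$, where $\rho=\sqrt{\kappa/\sigma_d}$.*

To prove this, put $t=\min(m,\theta)$. Convexity of $x_+^2$ gives

$$(m-\delta)_+^2\ge t^2+2t(m-\delta-t)\ge t^2+2\theta\,[(m-\theta)_+-\delta].$$

Integrate with $w$ and use the Schwarz inequality $\int w\delta\le\sqrt{\kappa\sigma_d}$. Equality holds for (7) with $\delta=(m-\theta)_+$, $\omega=\rho\delta/w$ and $v=w\delta/\rho$. This choice is allowed because $\delta/\omega=w/\rho\le\Gamma$.

The limit (12) is positive exactly when $\kappa\sigma_d<(\int d^2b\,w\,m)^2$.

**6.** More can be said for *factorized* models. In these all eigenstates share one opacity profile, as in [15], and the hard couplings equal the soft ones, as in Eq. (5) of [7]:

$$\Omega_\alpha=2X_\alpha\,\chi(s,b),\qquad h_\alpha=X_\alpha\ge0,\qquad \overline X=1,\qquad \overline{X^2}\le C\equiv1+\omega. \tag{13}$$

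Here $C$ is a constant. The function $\chi$ and the distribution of $X_{ik}=\gamma_i\gamma_k$ are otherwise arbitrary. With $G(\chi)=1-\overline{e^{-X\chi}}$ we have

$$\Gamma=G(\chi),\qquad \overline{hS}=G'(\chi)\equiv\Phi(\Gamma),\qquad \overline{hS^2}=G'(2\chi).$$

We set $\Phi=0$ for $\Gamma\ge G(\infty)$.

The function $\ln G'$ is convex, because its second derivative is the variance of $X$ with weight $Xe^{-X\chi}$. Since $d\Phi/d\Gamma=(\ln G')'$, the function $\Phi$ is convex and non-increasing. It satisfies $\Phi(0)=1$, $\Phi'(0)\ge-C$ and $\Phi(1)=0$. Integrating twice by parts, we obtain

$$\Phi(\Gamma)=\int d\nu(\tau)\,(1-\Gamma/\tau)_+,\qquad (1-C\Gamma)_+\le\Phi\le1-\Gamma, \tag{14}$$

where $d\nu=\tau\,d\Phi'(\tau)$ is a probability measure on $(0,1]$.

The quasi-eikonal [16], $G=(1-e^{-C\chi})/C$, has $\Phi=1-C\Gamma$. Thus the survival amplitude of every factorized model is a mixture of quasi-eikonal amplitudes.

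The lower limit in (14) cannot be improved. Let $\gamma=\epsilon$ with probability $1-C^{-1/2}$, and let it otherwise take the value which makes $\overline\gamma=1$. As $\epsilon\to0$, $G$ and $G'$ tend to their quasi-eikonal forms. Then $\Phi^2$ and $G'(2\chi)$ tend to $(1-C\Gamma)^2$ for $\Gamma<1/C$, and by monotonicity to zero for larger $\Gamma$.

Next put $T=1-S$, and let the subscripts 1 and 2 denote independent copies. Both $S$ and $T/X$ decrease with $X$, so

$$\overline{TS}-\Gamma\Phi=\tfrac12\,\overline{(S_1-S_2)(T_1X_2-T_2X_1)}\ge0 .$$

By (1), this can be written as

$$\Phi\le1-2\,\frac{d\sigma^D/d^2b}{d\sigma_{tot}/d^2b},\qquad \int d^2b\;\Gamma\,\Phi\le\frac{\sigma_{tot}}2-\sigma^D. \tag{15}$$

So the Pumplin-type estimate of [1, 2], taken at fixed $b$, is a rigorous upper bound for exclusive production in these models.

To integrate over $b$, take an exponential diffraction cone of slope $B$ and the hard profile of [1]:

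$$\Gamma=\zeta e^{-b^2/2B},\quad \zeta=\frac{4\sigma_{el}}{\sigma_{tot}}\le1,\qquad w=\frac{e^{-b^2/R_H^2}}{\pi R_H^2},\quad a=\frac{2B}{R_H^2}. \tag{16}$$

Then $w\,d^2b=a\zeta^{-a}\Gamma^{a-1}d\Gamma$, and

$$W(c)\equiv\int d^2b\,w\Big(1-\frac{c\Gamma}\zeta\Big)_+^2=\begin{cases}1-\dfrac{2ac}{a+1}+\dfrac{ac^2}{a+2},&c\le1,\\[2mm] \dfrac{2\,c^{-a}}{(a+1)(a+2)},&c\ge1.\end{cases} \tag{17}$$

*For $a\ge2$, every factorized model satisfies*

$$W(C\zeta)\ \le\ \langle S^2\rangle_{exc}\ \le\ W(\zeta)\left(\frac{\sigma_{tot}-2\sigma^D}{\sigma_{tot}-2\sigma_{el}}\right)^2. \tag{18}$$

The upper bound combines the two approaches of [1]. It is the one-channel result multiplied by a ratio of Pumplin factors.

The lower bound follows from (14), and by (6) it holds for $\langle S^2\rangle_{inc}$ too. For the upper bound define

$$U(c)=\int d^2b\,\Gamma\,(1-c\Gamma/\zeta)_+=2\pi B\zeta\times\begin{cases}1-c/2,&c\le1,\\ 1/(2c),&c\ge1.\end{cases}$$

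The ratio $W/U^2$ does not increase with $c$. For $c\ge1$ it is proportional to $c^{2-a}$. For $c\le1$ its derivative has the sign of $a^2c-(a-1)(a+2)$, which is at most $2-a$. Minkowski's inequality applied to (14) now gives

$$\langle S^2\rangle_{exc}^{1/2}\le\int d\nu\,\sqrt{W(\zeta/\tau)}\le\frac{\sqrt{W(\zeta)}}{U(\zeta)}\int d\nu\,U(\zeta/\tau)=\frac{\sqrt{W(\zeta)}}{U(\zeta)}\int d^2b\,\Gamma\Phi .$$

Inserting (15) and $U(\zeta)=\sigma_{tot}/2-\sigma_{el}$ proves (18).

**7.** We turn to the energy dependence. Consider a factorized model with the same distribution of $X$ at two energies $s_1<s_2$, and put

$$r=\langle S^2\rangle(s_1)\big/\langle S^2\rangle(s_2).$$

At energy $s_j$ write $w\,d^2b=k_j(\Gamma)\,d\Gamma$. We assume that hard collisions move to larger $\Gamma$ as the energy grows, in the sense that

$$k_1(x)k_2(z)\ge k_1(z)k_2(x)\qquad\text{for }x<z. \tag{19}$$

For the profiles (16), this holds whenever $a$ and $\zeta$ do not decrease with energy. Define $r[f]=\int fk_1\big/\int fk_2$. *Then, for any number of channels,*

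$$\boxed{\;r\big[(1-\Gamma)^2\big]\le r_{exc}\le r\big[(1-C\Gamma)_+^2\big]\;}\qquad 1\le r_{inc}\le r_{exc}. \tag{20}$$

*Both limits on $r_{exc}$ are optimal.* In the last inequality the two processes are taken with the same $w$.

The proof uses the identity

$$\int\! fk_2\int\! gk_1-\int\! fk_1\int\! gk_2=\iint_{x<z}\big[f(z)g(x)-f(x)g(z)\big]\big[k_1(x)k_2(z)-k_1(z)k_2(x)\big].$$

With (19) it shows that $r[f]\le r[g]$ whenever $f,g\ge0$ and $f/g$ is non-decreasing in $\Gamma$. The value $+\infty$ is allowed where $g=0$. Four ratios have this property:

- $(1-\Gamma)/\Phi$, because each $(1-\Gamma/\tau)_+/(1-\Gamma)$ in (14) is non-increasing.
- $\Phi/(1-C\Gamma)_+$, because $\Phi-1+C\Gamma$ is non-negative and non-decreasing.
- $G'(2\chi)/G'(\chi)^2$, because $\ln G'$ is convex.
- $1/G'(2\chi)$, because $G'$ decreases.

The squares of the first two give the limits on $r_{exc}$, and the last two give those on $r_{inc}$. The lower limit on $r_{exc}$ is attained for $X=1$. The upper one is approached, for both kinds of process, by the $\epsilon\to0$ models of part 6.

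Thus the one-channel eikonal gives the slowest possible fall of $\langle S^2\rangle_{exc}$ with energy, and the quasi-eikonal gives the fastest.

**8.** To illustrate the size of the limits we use (16) with the following rounded inputs at 7 TeV:

- $B=20\ \mathrm{GeV}^{-2}$ and $\zeta=1$, so that $\sigma_{tot}\simeq98$ mb.
- $R_H^2=8\ \mathrm{GeV}^{-2}$, as in [1], so that $a=5$.
- $\sigma_d=2.6$ mb, the central TOTEM value for low-mass dissociation quoted in [9].
- $\omega_g=0.2$ [10], so that $\omega=0.44$.

With $z=e^{-b^2/R_H^2}$, $\mu=\lambda\pi R_H^2/\omega$ and $\eta=\omega\sigma_d/\pi R_H^2=0.117$, the right side of (9) is

$$\begin{aligned}&\int_0^1dz\,\frac{\mu\,(1-z^{1/5})^2}{\mu+z}-\mu\eta\\ &\qquad=\mu\Big[\ln\frac1\mu-\frac{15}2+\frac{2\pi\mu^{1/5}}{\sin(\pi/5)}-\frac{\pi\mu^{2/5}}{\sin(2\pi/5)}+\frac\mu6-\frac{\mu^2}{72}+\dots-\eta\Big].\end{aligned}$$

Its maximum is 0.0136, at $\mu\simeq0.074$. Condition (10) reads $\Gamma^4(1-1.44\,\Gamma)\le\omega\mu\simeq0.033$. It holds because the left side never exceeds 0.020. Together with (11) and (18) this gives:

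| Class of models | Limit | Attained |
|---|---|---|
| All models, either process | $\langle S^2\rangle\ge0.0136$ | yes |
| Ordered, inclusive | $\langle S^2\rangle\le0.134$ | yes |
| Ordered, exclusive | $\langle S^2\rangle\le0.048$ | yes |
| Factorized with $\int v=\sigma_d$, exclusive | $\langle S^2\rangle\le0.038$ | not claimed |

With the TOTEM 95% upper limit $\sigma_d=6.3$ mb, the choice $\mu=0.025$ still gives $\langle S^2\rangle\ge0.0066$. The factor 3.5 between the exclusive limits for ordered models is close to the spread of the four fits in [9]. Those fits have somewhat different inputs, so the comparison is only indicative.

The integrated constraint of part 5 is weaker at present. Take $\sigma_{eff}=15$ mb and $R_H^2=16\ \mathrm{GeV}^{-2}$, which corresponds to the overlap of two gluon profiles with a $J/\psi$ slope of $4\ \mathrm{GeV}^{-2}$. Then $\theta$ reaches zero at $\sigma_d\simeq2.0$ mb, and the condition $w\le\rho\Gamma$ holds there. For larger $\sigma_d$ these inputs allow $\langle S^2\rangle=0$, so further information, such as the local limit in (3), is needed.

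For the energy dependence we take $R_H^2=8\ \mathrm{GeV}^{-2}$, $C=1.44$, and $(B,\zeta)=(15.5\ \mathrm{GeV}^{-2},\,0.83)$ at 630 GeV and $(17\ \mathrm{GeV}^{-2},\,0.92)$ at 1.8 TeV. Equations (17) and (20) give

$$1.56\le r_{exc}(0.63/1.8\ \mathrm{TeV})\le1.90,\qquad 1.80\le r_{exc}(1.8/7\ \mathrm{TeV})\le2.40 .$$

The two fits of [9] with energy-independent couplings give about 2.1 and 2.0 for the second ratio.

If $\zeta=0.96$ at 1.8 TeV, which corresponds to $\sigma_{tot}\simeq80$ mb, the first interval becomes 1.86–2.28. The upper ends also bound $r_{inc}$. Within this class, a ratio as large as the central value 2.2 of [1] is therefore excluded for the smaller Tevatron cross section, whatever the number of channels.

**9.** The dependence of the spectator survival probability on the diffractive eigenstates can thus be computed without choosing a model for them. Its full range is given by (8), and its minimum by (9) under condition (10). For factorized couplings its energy dependence obeys (20).

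These results have definite limits of validity. They concern the eikonal factor (2) only, so bremsstrahlung and enhanced rescattering must be included separately. Optimality refers to the models defined in parts 2 and 6, on which no analyticity or Regge behaviour is imposed, and we have not shown that the upper bound in (18) is optimal. The numbers in part 8 use Gaussian profiles and central values without error propagation. Equations (8), (9), (11), (12) and (20) can be used with measured profiles instead, subject to the stated conditions.

Finally, (9) depends on a constant $\omega$ and on $\sigma_d$ only through their product. Better measurements of proton dissociation in $pp$ scattering and in vector meson production would therefore sharpen the lower limit directly.
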